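\documentclass[preprint,times]{elsarticle}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Ein}{E_{\rm in}}
\newcommand{\Eout}{E_{\rm out}}
\newcommand{\Ecm}{E_{\rm c.m.}}

\begin{document}

\begin{frontmatter}

\title{On the energy attainable by multiple scattering of particles near the Kerr black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arbitrary finite cascades of collisions of test particles outside a Kerr black hole with dimensionless spin $A$ are studied at fixed total initial energy.
It is proved that multiple scattering can give unbounded energy in the centre of mass system if and only if $A>1/\sqrt2$.
For every such spin a cascade started by one particle is constructed in which the collision energy and the escaping energy both grow exponentially.
For all spins the efficiency of extraction after $n$ generations of collisions is at most $\Lambda^n$, where $\Lambda(A)$ is given explicitly.
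For the extremal black hole this bound equals $(2+\sqrt3)^{2n}$ and is optimal for every $n$.
A corresponding bound on the collision energy is obtained, which is optimal up to an absolute constant as $A\to1$.
\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{Intro}

Grib and Pavlov~\cite{GP} proposed that a nonextremal rotating black hole can give arbitrarily large collision energy $\Ecm$ through multiple scattering.
For one collision of particles falling from rest at infinity, $\Ecm$ is unbounded in the extremal case~\cite{BSW} but limited for spin $A<1$~\cite{Berti09,JS}.
It was observed in~\cite{GP} that a particle whose specific angular momentum is within $\delta$ of the critical value collides near the horizon with $\Ecm\propto\delta^{-1/2}$.
Such a particle was assumed to come from an earlier collision.

Later work examined the cost of preparing it.
Krasnikov and Skvortsova~\cite{KS} showed that one auxiliary collision in the equatorial plane is not enough.
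Zaslavskii~\cite{Z20} found a similar obstruction, but argued that repeated collisions with heavy products can increase $\Ecm$, working mainly with a charged black hole.

The second subject of~\cite{GP} is the energy carried to infinity in the collisional Penrose process~\cite{PSK}.
For one collision and $A=1$, Schnittman~\cite{Sch} found an efficiency close to $14$, and Leiderschneider and Piran~\cite{LP} obtained the maximum $(2+\sqrt3)^2$.
Schnittman also noted that the scattering can be repeated, with a gain of about $10$ each time.
Unbounded efficiency in one collision is possible with an outgoing particle created near the horizon~\cite{BBC}, but its preparation was shown to be expensive in the sequences studied in~\cite{LPc,Z15}.

The closest earlier result is that of Chen, Wang and Shao~\cite{CWS}.
They proved that a finite sequence of collisions can return more energy than was supplied if and only if $A>1/\sqrt2$.
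They left open the maximal efficiency of unrestricted sequences above this threshold, and they did not bound $\Ecm$.

In this paper both questions are treated for arbitrary cascades, with any masses and with motion not confined to a plane.
Let $\Ein$ and $\Eout$ be the total initial and escaping energies, and let $n$ be the number of generations of collisions. Put
\begin{equation}\label{Lam}
\Lambda=\frac{2r_H+\sqrt3\,r_C}{2r_H-\sqrt3\,r_C},\qquad r_{H,C}=1\pm\sqrt{1-A^2}.
\end{equation}
In Section~\ref{sec2} we prove that for $0\le A<1$ every collision obeys
\begin{equation}\label{main1}
\Ecm\le\frac{24}{(1-A^2)^{1/4}}\left(1+\Lambda+\dots+\Lambda^{n-1}\right)\Ein .
\end{equation}
Thus no fixed number of collisions realizes the proposal of~\cite{GP}.
In Section~\ref{sec3} we show that for slow rotation there is a bound independent of the number of collisions:
\begin{equation}\label{main2}
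A\le1/\sqrt2\quad\Rightarrow\quad \Ecm\le C(A)\,\Ein .
\end{equation}
In Section~\ref{sec4} we construct, for every $A>1/\sqrt2$ and $n\ge3$, cascades of at most $n$ generations with
\begin{equation}\label{main3}
\Ecm,\ \Eout\ \ge\ c(A)\,\Gamma(A)^{n/2}\Ein,\qquad c(A)>0,\quad\Gamma(A)>1.
\end{equation}
So the conclusion of~\cite{GP} holds exactly when $A>1/\sqrt2$, and the supremum of the efficiency asked for in~\cite{CWS} is infinite.
In Section~\ref{sec5} we prove that for $0\le A\le1$
\begin{equation}\label{main4}
\Eout\le\Lambda^n\Ein ,
\end{equation}
and that \eqref{main4} is optimal for $A=1$ and every $n$.

The upper bounds follow from projecting momenta on suitable causal vector fields.
This method is familiar for waves~\cite{DR} and collisionless matter~\cite{ABJ}, and it was applied to collisions in~\cite{CWS}.
The new ingredient is inequality~\eqref{key} below, which holds for all spins.

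We take the gravitational constant, the speed of light and the mass of the black hole equal to $1$.

\section{The energy of collision after multiple scattering}
\label{sec2}

In Boyer--Lindquist coordinates the metric is
\begin{equation}
ds^2=dt^2-\frac{2r}{\Sigma}(dt-A\sin^2\!\theta\,d\varphi)^2-\Sigma\Big(\frac{dr^2}{\Delta}+d\theta^2\Big)-(r^2+A^2)\sin^2\!\theta\,d\varphi^2,
\end{equation}
where $\Sigma=r^2+A^2\cos^2\theta$ and $\Delta=(r-r_H)(r-r_C)$.
Note that $r_H+r_C=2$ and $r_Hr_C=A^2$.
The Killing vector $\xi=\partial_t$ satisfies $\xi^2=1-2r/\Sigma\ge1-2/r$.

A particle has a future-directed causal momentum $p$, mass $m\ge0$, energy $E=p\cdot\xi$ and angular momentum $L$. Denote
\begin{gather}
T=AE-L,\qquad \Theta=AE\sin\theta-L/\sin\theta,\nonumber\\
P=r^2E+AT=\Sigma E+A\Theta\sin\theta,\qquad S=m^2\Sigma+p_\theta^2+\Theta^2 .\label{PS}
\end{gather}
The quantity $S-m^2r^2$ is Carter's constant~\cite{Carter}.
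A dot denotes the derivative with respect to Mino's parameter~\cite{Mino}, so that $\dot x^i=\Sigma p^i$. Then
\begin{equation}\label{geo}
\dot r^2=P^2-\Delta S,\qquad \ddot r=2rEP-(r-1)S-m^2r\Delta,\qquad \dot P=2rE\dot r .
\end{equation}
The ingoing principal null vector $k=[(r^2+A^2)\partial_t+A\partial_\varphi]/\Delta-\partial_r$ has $k\cdot\xi=1$. We use
\begin{equation}\label{uw}
u=p\cdot k=\frac{P+\dot r}{\Delta}\ge0,\qquad w=P-\dot r\ge0,\qquad uw=S .
\end{equation}

By a \emph{cascade} we mean a finite set of collisions at $r>r_H$, joined by geodesics.
Each collision conserves the total 4-momentum.
The numbers and masses of the particles are arbitrary, and decays count as collisions.
The initial particles come from infinity or move on circular equatorial orbits, as in an accretion disc.
Each of them ends in a collision, and $\Ein$ is the sum of their energies.
The energy $\Ecm$ of a collision is the length of its total momentum.

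A collision has generation $1$ if only initial particles enter it.
Otherwise its generation is one more than the largest generation in which an entering particle was born.
The largest generation in the cascade is $n$, which is at most the number of collisions.

\subsection{The motion between two collisions}

The sum of any linear function of momentum is conserved in a collision.
We need such a function whose growth between collisions is controlled. Put
\begin{equation}\label{ydef}
g=(r-r_C)\,u,\qquad y=\frac{g-(r+r_H)E}{r}.
\end{equation}
We claim that on every causal geodesic, for $0\le A\le1$,
\begin{equation}\label{key}
-2\dot y\ \ge\ (2r-r_H)(y^2-E^2)-2r_HE^2+(2r-r_C)\,m^2 .
\end{equation}

Indeed, \eqref{geo} and \eqref{uw} give $\dot u=2rEu-(r-1)u^2-m^2r$.
Since $2\dot r u=\Delta u^2-S$, it follows that
\begin{equation}
-2\dot g=g^2-4rEg+S+2m^2r(r-r_C).
\end{equation}
Insert this in $-2r^2\dot y=-2r\dot g+2(g-r_HE)\dot r$, and use
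\[
2\dot r=(r-r_H)g-w,\qquad gw=(r-r_C)S,\qquad w=2P-(r-r_H)g .
\]
The result is
\begin{align}
-2r^2\dot y={}&(2r-r_H)g^2-2\left[2r^2+r_H(r-r_H)\right]Eg\nonumber\\
&+r_CS+2r_HEP+2m^2r^2(r-r_C).\label{yid}
\end{align}
By \eqref{PS} and $A^2=r_Hr_C$,
\begin{equation}\label{square}
r_CS+2r_HEP\ge r_Cm^2r^2+r_H(2r^2-r_H^2)E^2+\left(r_C^{1/2}\Theta+r_H^{3/2}E\sin\theta\right)^2 .
\end{equation}
Dropping the last square and substituting $g=ry+(r+r_H)E$ in \eqref{yid}, one obtains~\eqref{key}.

Next we show that the two linear functions
\begin{equation}\label{HG}
H=2E+y=\frac{g+(r-r_H)E}{r},\qquad G=E+\beta y,\qquad\text{where}\quad \beta=\frac{r_C}{2r_H},
\end{equation}
are nonnegative. For $2\le\gamma\le2r_H/r_C$ one has $r(y+\gamma E)=p\cdot V$, with
\[
V=(r-r_C)k+e\,\xi,\qquad e=(\gamma-1)r-r_H>0 .
\]
Here $V\cdot k=e>0$ and $V^2\ge e\,[\,2(r-r_C)-e(2-r)/r\,]$.
The bracket is positive for $r\ge2$.
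For $r<2$ the inequalities $2-r\le r_C$ and $er_C\le(2r_H-r_C)r-r_Hr_C$ show that it is at least $(r-r_H)(2-r_C/r)\ge0$.
So $V$ is future-directed and causal.
The end values of $\gamma$ give $H\ge0$ and $G\ge0$; for $A=0$ one simply has $G=E\ge0$.

Since $2r-r_H\ge r_H$, inequality \eqref{key} gives $\dot y<0$ whenever $y^2>3E^2$.
Hence $y$ cannot cross upwards any level outside $[-\sqrt3|E|,\sqrt3|E|]$.
If $E\le0$, then $H\ge0$ gives $y\ge2|E|$, and $y$ cannot increase at all.
So for an earlier point $1$ and a later point $2$ of a geodesic,
\begin{equation}\label{window}
y_2>y_1\quad\Rightarrow\quad E>0,\quad-\sqrt3\,E\le y_1<y_2\le\sqrt3\,E .
\end{equation}

At infinity $y\to\pm\sqrt{E^2-m^2}$.
On a circular orbit $\dot y=0$, so $y^2\le3E^2$, and $E\ge0$ because $H\ge0$.
Therefore every initial particle has, along its whole path,
\begin{equation}\label{init}
G\le(1+\sqrt3\beta)E,\qquad H\le(2+\sqrt3)E .
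\end{equation}

For a particle born in a collision, mark the values at birth by the index $0$ and put $D=G_0/(1-\sqrt3\beta)\ge0$.
If $E>0$ and $y_0\ge-\sqrt3E$, then $E\le D$.
Together with \eqref{window} this gives, along the whole path,
\begin{equation}\label{born}
G\le(1+\sqrt3\beta)D=\Lambda G_0,\qquad H\le H_0+2\sqrt3\,D ,
\end{equation}
where $\Lambda=(1+\sqrt3\beta)/(1-\sqrt3\beta)$ is the number~\eqref{Lam}. Moreover,
\begin{equation}\label{ED}
0<E\le D\quad\text{if the particle escapes or meets the surface }r=3 .
\end{equation}
Indeed, at infinity $y\ge-E$, and at $r=3$ definition \eqref{ydef} gives $y\ge-5E/3$.
Both values exceed $-\sqrt3E$, so \eqref{window} excludes $y_0<-\sqrt3E$.

\subsection{The number of collisions needed for a large energy}

Let $f\ge0$ be a function linear in momentum.
Consider the particles which are initial or born in a generation $\le j$, and which are not absorbed in a generation $\le j$.
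Denote by $[f]_j$ the sum, over these particles, of the supremum of $f$ along the path.

The particles absorbed in generation $j$ are counted in $[f]_{j-1}$.
Their total $f$ at absorption equals the total $f_0$ of the products.
Thus \eqref{init} and \eqref{born} give
\begin{equation}\label{rec}
[G]_j\le\Lambda[G]_{j-1}\le(1+\sqrt3\beta)\Lambda^j\Ein,\qquad
\sum_{\text{born in generation }j}D\ \le\ \Lambda^j\Ein .
\end{equation}
In the same way $[H]_j\le[H]_{j-1}+2\sqrt3\,\Lambda^j\Ein$.
So the total momentum of any collision satisfies
\begin{equation}\label{Hb}
H\le(2+\sqrt3)\,\mathcal E_n,\qquad \mathcal E_n=(1+\Lambda+\dots+\Lambda^{n-1})\Ein .
\end{equation}

To obtain the right dependence on the spin we also need a bound for $P$.
The quantity $X=2r_HE-AL$ is constant on geodesics, and $P=X+(r^2-r_H^2)E$. Define
\[
F=15H+X\quad(r\le3),\qquad F=15H\quad(r>3).
\]
Since $(r-r_H)E\le rH$, one has $F\ge P\ge0$ for $r\le3$. Thus $F\ge0$ everywhere.

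At $r=3$ one has $\Theta^2\le S\le P^2/\Delta$ and $\Delta\ge4A^2$.
Then \eqref{PS} gives $P\le10E+P/2$.
Hence $0\le P\le20E$ there, and $|X|\le15E$ for every particle that meets $r=3$.
Circular orbits inside this surface have $L>0$~\cite{BPT}, so for them $X\le4E$.

It follows that initial particles have $F\le15(3+\sqrt3)E$.
For the other particles \eqref{born} and \eqref{ED} give
\[
F\le F_0+15(1+2\sqrt3)D\le F_0+15(3+\sqrt3)D .
\]
Summing over generations as before, we find for any collision at $r\le3$
\begin{equation}\label{Pb}
P\le15(3+\sqrt3)\,\mathcal E_n .
\end{equation}

The vector $k+2\xi$ is future-directed and causal, since its square is at least $8-8/r$.
So $2rH-g\ge(r-r_H)(u+2E)\ge0$.
Now apply \eqref{PS} and \eqref{uw} to the total momentum, whose mass is $\Ecm$.
Using $w\le2P$, one obtains for $r\le3$
\begin{equation}
\Ecm^2\le\frac{uw}{r^2}\le\frac{4HP}{r(r-r_C)}\le\frac{2HP}{\sqrt{1-A^2}}
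\le\frac{30(9+5\sqrt3)}{\sqrt{1-A^2}}\,\mathcal E_n^2 ,
\end{equation}
and $30(9+5\sqrt3)<24^2$.
For $r>3$ one has $\xi^2\ge1/3$ and $E\le3H$, so $\Ecm\le\sqrt3E\le20\,\mathcal E_n$.
This proves~\eqref{main1}.

For Thorne's limiting spin $A=0.998$~\cite{Thorne} one has $\Lambda\approx7.44$.
Two generations then give $\Ecm<810\,\Ein$, whatever the particles and the reactions are.
To reach $\Ecm=10^{14}\Ein$ at least $15$ generations are necessary.
For $A=0.9$, where $\Lambda\approx2.03$, at least $41$ are necessary.

There is no conflict with the formula $\Ecm\propto\delta^{-1/2}$ of~\cite{GP}.
The particle used there has $E=m$ and $X=Am\delta$, and it moves at $r-r_H=O(\delta^2)$.
Hence $u\ge m^2r^2/(2P)$ is at least of order $m/\delta$, and so is $H\ge g/(2r)$.
By \eqref{Hb} this particle can be produced only if $\delta\ge{\rm const}(A)\,m/\mathcal E_n$.

\section{Collisions near a slowly rotating black hole}
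\label{sec3}

Let $A\le1/\sqrt2$. We show that in this case \eqref{main2} holds for any number of collisions.

We start from the monotone quantity of Chen, Wang and Shao~\cite{CWS}, multiplied by a radial weight that makes it regular on the horizon.
Weights of this kind also appear in their paper.
We include a short derivation for our weight, because the zeros of the quantity will be needed.

Put $\Phi=E$ for $r\ge2$. For $r_H\le r<2$ put $\rho=\sqrt{r(2-r)}=\sqrt{A^2-\Delta}$ and
\begin{equation}\label{Phi}
\Phi=\frac{Ar^2}{16}\,\frac{B}{\Delta},\qquad B=AP-\Delta T+\rho\dot r .
\end{equation}
With $s=A+\rho$ one has
\begin{equation}\label{Breg}
\frac B\Delta=\rho u+\frac Ps-T=\frac12\Big(su+\frac ws\Big)-T .
\end{equation}
So $\Phi$ is linear in $p$, regular on the future horizon and continuous at $r=2$.

Denote
\[
N=S-T^2=m^2\Sigma+p_\theta^2+\cos^2\!\theta\,(L^2/\sin^2\!\theta-A^2E^2)\ge-A^2E^2 .
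\]
If $N<0$, then $|L|<A|E|$. In this case $P\ge0$ forces $E>0$, and so $0<T<2AE$.

We first check that
\begin{equation}\label{zero}
\Phi\ge0,\qquad\text{and }\ \Phi=0\ \text{ only if }\ E=0 .
\end{equation}
This is clear for $r\ge2$, so let $r<2$.
If $N\ge0$, then \eqref{Breg} is at least $\sqrt S-T\ge0$.
Equality requires $su=w/s=T$, which gives $P=AT$ and $E=0$.
If $N<0$, then $P>(r^2+2A^2)T/(2A)>2AT\ge sT$, and \eqref{Breg} is positive.

Next we check that $\Phi$ does not increase along geodesics.
For $r_H<r<2$ put $\tilde T=T+\dot r/\rho$ and $\tilde P=P+A\dot r/\rho=r^2E+A\tilde T$. From \eqref{geo},
\begin{align*}
\dot B&=\rho\left[2rE\tilde P-(r-1)(\tilde T^2+N)-m^2r\Delta\right],\\
2\dot rB&=\rho\left[\tilde P^2-\Delta(\tilde T^2+N)\right].
\end{align*}
Therefore $\dot\Phi=-Ar^2\rho\,(Y+m^2r\Delta)/(16\Delta)$, where $\kappa=(r-1)/\Delta-1/r$ and
\begin{align}
Y&=\kappa\tilde P^2-2rE\tilde P+\frac\Delta r(\tilde T^2+N)\label{Y1}\\
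&=\frac{(5r-2r^2-4A^2)\tilde P^2+(A\tilde P+\Delta\tilde T)^2+\Delta^2N}{r\Delta}.\label{Y2}
\end{align}
On $1\le r\le2$ one has $5r-2r^2\ge2\ge4A^2$.
This gives $\kappa\ge2/r$, and by \eqref{Y2} it gives $Y\ge0$ when $N\ge0$.

If $N<0$, then $A^2S<A^2T^2<P^2$.
So $A^2\dot r^2-\rho^2P^2=\Delta(P^2-A^2S)>0$, and $\tilde P$ has the sign of $\dot r\ne0$. There are two cases.
\begin{itemize}
\item For $\dot r<0$ one has $\tilde P<0$ and $A\tilde T<-r^2E$. Hence $\tilde T^2>A^2E^2\ge-N$.
\item For $\dot r>0$ one has $\tilde P>r^2E$, so $\kappa\tilde P>2rE$. Also $\tilde T>T>0$, so $\tilde T^2+N\ge S\ge0$.
\end{itemize}
In both cases \eqref{Y1} is nonnegative.
A geodesic either stays on $r=2$ or meets it at isolated moments, so $\Phi$ is nonincreasing along the whole path.

The function $\Phi$ alone cannot bound $\Ecm$, since it vanishes on some null momenta.
We now combine it with~\eqref{key}.
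Use the Kerr--Schild time $t_*=t+\int2r\,dr/\Delta$.
It is regular on the future horizon, and $(\nabla t_*)^2=1+2r/\Sigma\ge1$.
Hence the local energy $\epsilon=p\cdot\nabla t_*$ of the total momentum of a collision is at least $\Ecm$.

Let $\Psi=\chi(r)H$, where $\chi$ is smooth, $0\le\chi\le1$, $\chi=1$ for $r\le3$ and $\chi=0$ for $r\ge4$.
Let $\Psi'$ be the derivative of $\Psi$ with respect to $t_*$ along the geodesic.
Up to time translations, the causal momenta with $\epsilon=1$ and $r_H\le r\le4$ form a compact set.
The functions $\Phi$, $\Psi$ and $\Psi'$ are continuous on it.

Where $\Phi=0$ one has $E=0$ by \eqref{zero}, and hence $r\le2$.
Also $u>0$ there, since $u=0$ would mean $p\propto k$ and $E\ne0$.
So at these points $\Psi=y>0$, and $\Psi'<0$ by~\eqref{key}.
By compactness there is $c_1>0$ such that $\Psi'+c_1\Psi<0$ in a neighbourhood of these points.
Outside this neighbourhood $\Phi$ is bounded below by a positive number.
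So there are constants $c_2,c_3$, depending only on $A$, such that
\begin{equation}\label{damp}
\Psi'\le-c_1\Psi+c_2\Phi,\qquad \epsilon\le c_3(\Psi+\Phi)\qquad(r\le4).
\end{equation}
By homogeneity this holds for any normalization of $p$.
The first inequality is trivial for $r\ge4$.

Let $\Phi_{\rm tot}(t_*)$ and $\Psi_{\rm tot}(t_*)$ be the sums over all particles outside the horizon at time $t_*$.
Collisions do not change them, and the capture of a particle cannot increase them.
Circular orbits lie outside the photon orbit, whose radius is at least $2$ for these spins~\cite{BPT}.
So $\Phi\le E$ for all initial particles, and $\Phi_{\rm tot}\le\Ein$ at all times.

Before the first collision $\Psi_{\rm tot}\le(2+\sqrt3)\Ein$ by~\eqref{init}.
Between collisions and captures $\Psi_{\rm tot}'\le-c_1\Psi_{\rm tot}+c_2\Ein$. Hence at all times
\begin{equation}
\Psi_{\rm tot}\le\max\{2+\sqrt3,\ c_2/c_1\}\,\Ein .
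\end{equation}
The second inequality in \eqref{damp} now bounds $\Ecm$ for $r\le4$.
For $r>4$ one has $\Ecm\le\sqrt2E\le\sqrt2\,\Phi_{\rm tot}$.
This proves \eqref{main2}, including the boundary case $A=1/\sqrt2$.

\section{Unbounded energies near a rapidly rotating black hole}
\label{sec4}

Let $1/\sqrt2<A\le1$.
We construct an equatorial cycle that reproduces its initial state with all momenta multiplied by a number $\Gamma>1$.
A massive body sends a probe into the ergosphere and absorbs the more energetic photon that comes back.
This recalls the station around a black hole described in~\cite{MTW}, but here the body moves freely and its recoil is included.

The radius of the prograde photon orbit is~\cite{BPT}
\[
r_p=2+2\cos\left[\tfrac23\arccos(-A)\right]<2 .
\]
Let $b_p\ge2$ be its impact parameter, and fix $r_0\in(r_p,2)$.
An equatorial photon with $E=1$ and $L=b$ has
\[
\dot r^2=r\left[r^3-(b^2-A^2)r+2(b-A)^2\right].
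\]
For $b=b_p$ the largest root is the double root $r_p$.
For $b$ slightly above $b_p$ the largest root is simple and close to $r_p$.
So a photon $p_2$ emitted inwards at $r_0$ with such $b$ is reflected and goes out to infinity.
As $b\to b_p$, the Mino time spent near $r_p$ diverges.
The angle swept diverges too, since $\dot\varphi=AP/\Delta-T\ge b-A$.

At $r_0$ the vector $\xi$ is spacelike.
So there is a future-directed causal equatorial momentum $q$ with $E_q<0$.
Let the probe have momentum $p_1=p_2+q$ at $r_0$, where it decays into $p_2$ and $q$.

For $q=0$ and $b=b_p$, the function $\dot r^2/r^4$ of the probe is a polynomial in $1/r$ which is positive on $0\le1/r\le1/r_0$.
This remains true for small $q$ and small $b-b_p$.
Then the probe reaches $r_0$ from any larger radius without turning.
Fix such a $q$ and such an interval $b_p<b\le b_2$.

Choose $R\ge4$ so large that the equatorial vector at $r=R$ with
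\begin{equation}\label{waste}
E=-E_q>0,\qquad L=-L_q,\qquad p^r=0
\end{equation}
is future-directed and timelike.
Let $t(b)>0$ and $\varphi(b)$ be the time and angle elapsed between the departure of the probe from $r=R$ and the arrival of the photon there.
They are continuous, and $\varphi(b)\to\infty$ as $b\to b_p$.

The body has $L=0$ and leaves $r=R$ together with the probe, but outwards, with $dr/d\tau=v$.
Here $0<v<v_e$, where $v_e<1$ is the escape value.
Its specific energy $\varepsilon$ is less than $1$, and for $r\ge4$
\[
\frac{d^2r}{d\tau^2}=-\frac1{r^2}+\frac{A^2(1-\varepsilon^2)}{r^3}-\frac{3A^2\varepsilon^2}{r^4}\le-\frac1{2r^2},\qquad
0<\frac{d\varphi}{d\tau}=\frac{2A\varepsilon}{r\Delta}\le\frac1{r^2}.
\]
So it returns to $r=R$ with $dr/d\tau=-v$, after a time $t_s(v)$ and an angle $\varphi_s(v)$.
Both are continuous in $v$.
One has $t_s\to0$ as $v\to0$, and $t_s\to\infty$ as $v\to v_e$.
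Integrating $d\varphi/d\tau\le-2\,d^2r/d\tau^2$ gives $0<\varphi_s\le4v<4$.

The body and the photon can be made to meet.
Take an integer $j$ with $2\pi j>\varphi(b_2)$, and then $b_1<b_2$ with $\varphi(b_1)>2\pi j+4$.
Take $v_1<v_2$ with $t_s(v_1)<t(b)<t_s(v_2)$ for all $b\in[b_1,b_2]$.
On the rectangle $[b_1,b_2]\times[v_1,v_2]$ consider the continuous functions
\[
\varphi(b)-\varphi_s(v)-2\pi j,\qquad t_s(v)-t(b).
\]
The first has opposite signs on the sides $b=b_1$ and $b=b_2$.
The second has opposite signs on the sides $v=v_1$ and $v=v_2$.
By the Poincar\'e--Miranda theorem~\cite{Kulpa}, two such functions have a common zero.
We fix these $b$ and $v$.

Let $U_+$ and $U_-$ be the 4-velocities of the body at departure and return, and let $\mu$ be its mass.
All vectors are now taken at $r=R$.
At the meeting point we require the collision
\begin{equation}\label{cycle}
\mu U_-+p_2=\Gamma\,(\mu U_++p_1)+p_3 .
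\end{equation}
Its products are a new body, a new probe and a particle $p_3$ which takes no further part.

The difference $U_+-U_-$ has only the radial component $2v$. Choose
\[
\mu=\frac{p_2^r-p_1^r}{2v}>0 .
\]
For $\Gamma=1$ the vector $p_3$ is then exactly \eqref{waste}, so it is future-directed and timelike.
By continuity the same holds for some $\Gamma>1$.

After the collision \eqref{cycle} the body and the probe are in their original state, up to a time translation, a rotation and the factor $\Gamma$ in the momenta.
Geodesics do not depend on this factor, so the cycle can be repeated without any new particles.

To start the process, let one particle fall from rest at infinity to $r=R$.
Its momentum $p$ is timelike, so $p-\sigma(\mu U_++p_1)$ is future-directed and timelike for small $\sigma>0$.
The particle can therefore decay into a body, a probe and a remainder.

Each cycle takes two generations.
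In the $i$th cycle the photon has energy $\sigma\Gamma^{i-1}$, and it escapes if it is not absorbed.
If it is absorbed, $\Ecm$ of the collision \eqref{cycle} is a fixed multiple of $\sigma\Gamma^{i-1}$.
This proves~\eqref{main3}.
The escaping photon can also collide far from the hole with a particle of fixed mass, which again gives unbounded $\Ecm$.

Combining \eqref{main1} and \eqref{main3}, we see that for fixed $1/\sqrt2<A<1$ the least number of generations needed to reach a large $\Ecm$ is of order $\ln(\Ecm/\Ein)$.

\section{The extraction of energy after a given number of collisions}
\label{sec5}

We now prove \eqref{main4}.
In the definition of $[G]_j$, replace the supremum of $G$ by $(1+\sqrt3\beta)E$ for each escaping particle.
By \eqref{ED} this number is at most $\Lambda G_0$.
The terms belonging to absorbed particles are unchanged, so the recursion \eqref{rec} remains valid.
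All escaping particles are counted in $[G]_n$, and the other terms are nonnegative. Hence
\[
(1+\sqrt3\beta)\Eout\le[G]_n\le(1+\sqrt3\beta)\Lambda^n\Ein ,
\]
which is~\eqref{main4}.

The bound improves if all initial particles are at rest at infinity, as in~\cite{GP}.
For $E=m$, inequality \eqref{key} reads $-2\dot y\ge(2r-r_H)y^2-2E^2$.
Since $y=0$ at infinity, such particles have $y\le E\sqrt{2/r_H}$.
Using this in place of \eqref{init} gives
\begin{equation}\label{rest}
\Eout\le\frac{1+\beta\sqrt{2/r_H}}{1+\sqrt3\beta}\,\Lambda^n\Ein .
\end{equation}

Both bounds are optimal for $A=1$.
To see this we use the repeated scattering proposed by Schnittman~\cite{Sch}, with targets of small mass.
For equatorial momenta, polarization of $uw-T^2=m^2r^2$ gives
\begin{equation}\label{prod}
r^2\,p\cdot p'=\tfrac12(uw'+u'w)-TT' .
\end{equation}
Put $x=r-1$.
A particle with $L=2E$ and $m\le E$ has $T=-E$, $P=Ex(x+2)$ and, as $x\to0$,
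\[
u=\frac{2E\pm\sqrt{3E^2-m^2}}{x}+O(1),\qquad w=O(x).
\]
The upper sign refers to outward motion.

Let $p_1$ be an outgoing particle of this kind and $p_3$ an ingoing one.
Let the target $p_2$ fall from rest at infinity with mass $m_2$ and $L=0$, so that $w_2=4m_2+O(x)$ and $u_2=O(1)$.
For $p_4=p_1+p_2-p_3$, formula \eqref{prod} gives
\[
p_4^2=4m_2(u_1-u_3)+O(1),\qquad p_4\cdot p_2=2m_2(u_1-u_3)+O(1).
\]
So for any $m_2>0$ and all small $x$, the vector $p_4$ is future-directed and timelike provided that
\begin{equation}\label{cond}
2E_3-\sqrt{3E_3^2-m_3^2}<2E_1+\sqrt{3E_1^2-m_1^2}.
\end{equation}
The reaction $1+2\to3+4$ is then allowed.
For photons, \eqref{cond} means $E_3<(2+\sqrt3)^2E_1$.

Fix $n$ such reactions, in which $E_3,m_3$ of each one are $E_1,m_1$ of the next.
Choose one small $x$ that suits all of them.
Then raise the ratio $b=L/E$ of the scattered particles slightly above $2$.
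Every $p_4$ stays timelike.

The outermost turning point of a photon is now the simple root $r=b-1$.
For a particle with $m=E$ it is the larger root of $2r^2-b^2r+2(b-1)^2$.
This root is also simple, exceeds $1$ and tends to $1$ as $b\to2$.
So the first particle arrives from infinity and is outgoing at $r=1+x$ after reflection.
Each product $p_3$ is reflected and returns to this radius, and the last one escapes.
By stationarity and axial symmetry, a target can be sent to each collision point.

The total mass of the targets can be taken arbitrarily small.
Together with \eqref{main4} this gives, for cascades of at most $n$ generations,
\begin{equation}\label{sharp}
A=1\quad\Rightarrow\quad\sup\frac{\Eout}{\Ein}=(2+\sqrt3)^{2n}.
\end{equation}
If the first particle has $m=E$, the same chain approaches the bound \eqref{rest}, which equals $(2+\sqrt2)(2+\sqrt3)^{2n-1}$.
All conditions in the construction persist when $A$ is slightly decreased.
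So these values are also the limits of the optimal efficiencies as $A\to1$.

For $n=1$, formula \eqref{sharp} is the value of~\cite{LP}.
For larger $n$ it shows that no preparation of intermediate particles, including those of~\cite{BBC}, gains more per generation than repeated scattering does.

The same chains show that \eqref{main1} has the right dependence on $n$ and $A$ near extremality.
Fix $n\ge3$ and take two chains of $n-2$ generations with equal initial energies.
Let each end with an escaping particle with $m=E$, which \eqref{cond} allows without loss of energy in the last step.
These masses are at least an absolute constant times $(2+\sqrt3)^{2n}\Ein$.

At $r=3$ let each of the two particles decay, emitting inwards a particle with $E=m'$.
Take the two angular momenta close to the two ends of the interval of capture.
All the 4-velocities involved are bounded uniformly as $A\to1$, so $m'$ can be a fixed fraction of the parent mass.
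After a time translation and a rotation of one chain, the two emitted particles meet as close to the horizon as we wish.
The supremum of their collision energy is asymptotic to $2(2^{1/4}+2^{-1/4})\,m'(1-A)^{-1/4}$ as $A\to1$~\cite{JS,GP}. Hence
\begin{equation}
\liminf_{A\to1}\ (1-A^2)^{1/4}\sup\frac{\Ecm}{\Ein}\ \ge\ c_0\,(2+\sqrt3)^{2n},
\end{equation}
with $c_0>0$ independent of $n$.
This matches \eqref{main1} up to an absolute constant.

For a fixed spin $1/\sqrt2<A<1$ the optimal growth per generation lies between $\sqrt{\Gamma(A)}>1$ and $\Lambda(A)$, and we have not determined its exact value.
All the results concern test particles in a fixed metric, so the growth in Section~\ref{sec4} lasts only while the energies are small compared with the mass of the hole.
The constructions use freely chosen masses and finely tuned orbits, and say nothing about the probability of such cascades.
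The upper bounds hold for any local interaction that conserves 4-momentum.

\end{document}
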